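\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dk}{\mathcal{D}_k}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[An elementary proof of the Stein-log-Sobolev inequality]{An elementary proof of the Stein-log-Sobolev inequality by integration along segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein-log-Sobolev inequality yields exponential convergence of the continuous Stein Variational Gradient Descent method. Carrillo, Skrzeczkowski and Warnett established it in every dimension, for weighted convolution kernels whose Fourier transform is comparable to $(1+|\xi|^2)^{-1}$. We give a short proof of their theorem in full, including its $L^2$ form and its a priori bound, with explicit constants. After division by a Gaussian in Fourier variables, the vector field in the dissipation becomes a gradient. We integrate this gradient along the segment joining two frequencies and apply the Cauchy--Schwarz inequality. The proof is the same in all dimensions, and it requires no auxiliary kernel, no Poincar\'e inequality and no spectral theory.
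\end{abstract}

\keywords{Stein variational gradient descent; Stein-log-Sobolev inequality; weighted Poincar\'e inequality; sampling}
\subjclass{35Q62, 35B40, 26D10}

\maketitle

\section{Introduction}

A basic task in Bayesian statistics is to draw samples from a density
\[
\rho_\infty=\frac1Z\,e^{-V},\qquad Z=\int_{\Rd}e^{-V}\diff x,
\]
when the potential $V$ can be evaluated but the constant $Z$ cannot. The Stein Variational Gradient Descent method of Liu and Wang \cite{LW} approaches this task with deterministic particles that interact through a positive definite kernel $K$. In continuous time and for infinitely many particles \cite{Liu,LLN}, their density solves
\[
\partial_t\rho=\operatorname{div}\Big(\rho\int_{\Rd}K(\cdot,y)\,\nabla\frac{\rho}{\rho_\infty}(y)\diff\rho_\infty(y)\Big).
\]
Along this flow the Kullback--Leibler divergence $\KL(\rho||\rho_\infty)=\int\rho\ln(\rho/\rho_\infty)\diff x$ formally decreases at a rate equal to the Stein--Fisher information, or dissipation,
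\begin{equation}\label{eq:fisher}
\DD^2(\rho||\rho_\infty)=\int_{\Rd}\int_{\Rd}K(x,y)\,\nabla\frac{\rho}{\rho_\infty}(x)\cdot\nabla\frac{\rho}{\rho_\infty}(y)\diff\rho_\infty(x)\diff\rho_\infty(y).
\end{equation}
A bound $\lambda\,\KL\le\DD^2$ with $\lambda>0$ therefore leads to exponential decay. This bound is the Stein-log-Sobolev inequality discussed in \cite{DNS,KSALG}.

\smallskip

The first kernels for which it holds were found by Carrillo, Skrzeczkowski and Warnett \cite[Theorem 1.1]{CSW}. They expand the dissipation in Fourier variables, obtain a weight that changes sign, and absorb its negative part by the Poincar\'e--Wirtinger inequality on a ball. For $d=1$ this works with a Mat\'ern kernel, after a numerical comparison of constants. For $d\ge2$ they build an auxiliary kernel by solving an ODE, and they verify its properties through monotonicity and asymptotic expansions of incomplete gamma functions. Their later paper \cite[Theorem 2.7]{CSW2} relies on the same construction. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} have a short proof of an analogue on the torus. It uses a positive lower bound on the target density, which is not available on $\Rd$.

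\smallskip

This paper proves the theorem of \cite{CSW} by a direct computation. We keep two of its ideas: reading the dissipation as a squared $H^{-1}$ norm in Fourier variables, and bounding $\KL$ by a weighted $L^2$ distance. The analysis between these two steps is replaced by one integral along a segment.

\smallskip

The estimate that this integral produces is related to two known inequalities. In Fourier variables it is a Gaussian Poincar\'e inequality with the weight $(1+|\xi|^2)^{-1}$ in front of the gradient. That inequality is not new: Bonnefont, Joulin and Ma \cite{BJM1,BJM2} study it through spectral gaps of one-dimensional and radial diffusions. In the original variables it is a close relative of the weighted Poincar\'e--Lions inequality, which Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot \cite[Proposition 5]{CDHMM} derive from operator estimates for the Witten Laplacian. We use neither result. Integration along segments is the classical route to Poincar\'e inequalities on convex sets \cite[Section 7.8]{GT}, and joining two independent Gaussian points by a path is the idea of Maurey and Pisier \cite{Pisier}. Their path is a rotation, which preserves the Gaussian measure. A straight segment contracts it, and we show that this contraction supplies the factor $(1+|\xi|^2)^{-1}$.

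\subsection{Main results}

The setting is that of \cite{CSW}. Fix $\cC\in\R$, $\mu\in\Rd$ and a symmetric matrix $\Sigma$ with eigenvalues $0<\sigma_1\le\dots\le\sigma_d$. Let $V:\Rd\to\R$ be measurable, with
\begin{equation}\label{eq:V}
V\ge\cC+V_0,\qquad V_0(x):=\tfrac12(x-\mu)\cdot\Sigma^{-1}(x-\mu).
\end{equation}
The kernel is
\[
K(x,y)=e^{V(x)-\frac{V_0(x)}2}\,k(x-y)\,e^{V(y)-\frac{V_0(y)}2},
\]
where $k\in L^1(\Rd)+L^2(\Rd)$ and, for some $\Dk\ge1$,
\begin{equation}\label{eq:k}
\frac1{\Dk}\,\frac1{1+|\xi|^2}\le\hat k(\xi)\le\frac{\Dk}{1+|\xi|^2}.
\end{equation}
Given a real-valued function $\rho$, we write
\begin{equation}\label{eq:gF}
\psi:=e^{-\frac{V_0}2},\qquad g:=\rho\,e^{V-\frac{V_0}2},\qquad F:=\nabla(\rho\,e^V)\,e^{-\frac{V_0}2}=\nabla g+\tfrac12\,g\,\nabla V_0,
\end{equation}
with derivatives taken in the sense of distributions. The admissible functions $\rho$ are those with
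\begin{equation}\label{eq:H}\tag{H}
\rho\in L^1(\Rd),\qquad g\in L^2(\Rd),\qquad g\,\nabla V_0\in H^{-1}(\Rd).
\end{equation}
For them $F\in H^{-1}(\Rd)$, and the dissipation \eqref{eq:fisher} is understood as
\[
\DD_k^2(\rho||\rho_\infty):=\langle F,k*F\rangle_{H^{-1},H^1}.
\]
Finally, let $B_\varepsilon$ be any ball centered at the origin with $\int_{B_\varepsilon}\hat\psi\diff\xi\ne0$. All small balls qualify because $\hat\psi(0)>0$, and all balls qualify if $\mu=0$. We put
\begin{equation}\label{eq:constants}
\tau:=\frac{\int_{B_\varepsilon}\hat g\diff\xi}{\int_{B_\varepsilon}\hat\psi\diff\xi},\qquad
\kappa:=\frac{|B_\varepsilon|\,\norm{\psi}_{L^2}^2}{\big|\int_{B_\varepsilon}\hat\psi\diff\xi\big|^2},\qquad
M:=\frac{2^{d+4}\,\sigma_d}{\min\{\sigma_1,1\}}.
\end{equation}

\begin{thm}[the Stein-log-Sobolev inequality of \cite{CSW}]\label{thm:main}
Assume \eqref{eq:V} and \eqref{eq:k}, and let
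\[
\lambda:=\frac1{\Dk M}\min\Big\{\frac1\kappa,\ \frac{e^{\cC}}Z\Big\}.
\]
Every $\rho$ satisfying \eqref{eq:H} obeys
\begin{equation}\label{eq:B}\tag{B}
\lambda\int_{\Rd}\big|\rho\,e^{V-\frac{V_0}2}-\tau\,e^{-\frac{V_0}2}\big|^2\diff x\le\DD_k^2(\rho||\rho_\infty).
\end{equation}
When $\rho$ is also a probability density, we have
\begin{equation}\label{eq:SLSI}\tag{SLSI}
\lambda\,\KL(\rho||\rho_\infty)\le\DD_k^2(\rho||\rho_\infty).
\end{equation}
Finally, with a constant $C=C(d,\Sigma,\cC,Z,\Dk)$, every $\rho$ satisfying \eqref{eq:H} obeys
\begin{equation}\label{eq:apriori}
\norm{\rho\,e^{V-\frac{V_0}2}}_{L^2}^2+\norm{\rho\,e^{V-\frac{V_0}2}\nabla V_0}_{H^{-1}}^2\le C\,\big(\norm{\rho}_{L^1}^2+\DD_k^2(\rho||\rho_\infty)\big).
\end{equation}
\end{thm}

\begin{rem}
The statement compares with \cite[Theorem 1.1]{CSW} as follows.
\begin{itemize}
\item The further hypotheses $V\ge0$, $V\in L^\infty_{\loc}$ and $\hat k\in W^{1,\infty}$ made there are not needed. The upper bound in \eqref{eq:k} serves only to define the duality pairing.
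\item In \cite{CSW}, the bound \eqref{eq:apriori} is printed with $\norm{\rho}_{L^1}$ in place of $\norm{\rho}_{L^1}^2$. This is a misprint: the proof given there produces the square, and without it the bound fails for $\rho=n\rho_\infty$ as $n\to\infty$. For $\norm{\rho}_{L^1}\le1$, the printed form follows from \eqref{eq:apriori}.
\item For \eqref{eq:SLSI} alone, the proof gives $\lambda=e^{\cC}/(Z\Dk M)$. This has the same dependence on $\cC$, $Z$ and $\Sigma$ as the constant in \cite[Remark 1.2]{CSW}.
\end{itemize}
The construction of weak solutions and the counterexamples in \cite{CSW} are separate results, and we do not revisit them.
\end{rem}

The factor $2^d$ in $M$ can be removed if one allows the classical Gaussian Poincar\'e inequality. We record this as a complement, which plays no role in the proof of Theorem \ref{thm:main}.

\begin{prop}[linear dependence on the dimension]\label{prop:dim}
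Assume \eqref{eq:V}, \eqref{eq:k} and \eqref{eq:H}. Then
\begin{equation}\label{eq:dim}
\min_{b\in\R}\norm{g-b\,\psi}_{L^2}^2\le M'\,\norm{F}_{H^{-1}}^2,\qquad M':=4e\,\sigma_d\Big(1+\frac d{4\pi^2\sigma_1}\Big).
\end{equation}
For probability densities, \eqref{eq:SLSI} holds with $\lambda=e^{\cC}/(Z\Dk M')$.
\end{prop}

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes our conventions, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Proposition \ref{prop:dim} is proved in Section \ref{sec:dim}. Appendix \ref{app} recalls why the fundamental theorem of calculus applies to Sobolev functions.

\section{Preliminaries and Notation}\label{sec:prelim}

\underline{\it Fourier transform.} We use $\hat u(\xi)=\int_{\Rd}e^{-2\pi ix\cdot\xi}u(x)\diff x$, extended to tempered distributions. Thus $\widehat{\nabla u}=2\pi i\xi\,\hat u$ and $\widehat{xu}=\frac i{2\pi}\nabla\hat u$. The transform is an isometry of $L^2$, and $\int u\,\hat w=\int\hat u\,w$ for $u,w\in L^2$.

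\smallskip

\underline{\it Sobolev spaces and the dissipation.} We set $\norm{u}_{H^{\pm1}}^2=\int(1+|\xi|^2)^{\pm1}|\hat u|^2\diff\xi$, and the pairing of $H^{-1}$ with $H^1$ is $\langle u,w\rangle=\int\hat u\cdot\overline{\hat w}\diff\xi$. Convolution with $k$ is the Fourier multiplier $\hat k$, which maps $H^{-1}$ to $H^1$ by \eqref{eq:k}. Hence
\begin{equation}\label{eq:DH}
\DD_k^2(\rho||\rho_\infty)=\int_{\Rd}\hat k\,|\hat F|^2\diff\xi\ge\frac1{\Dk}\norm{F}_{H^{-1}}^2.
\end{equation}

\underline{\it The Gaussian.} With $Q(\xi):=8\pi^2\,\xi\cdot\Sigma\xi$ and $c:=\det(4\pi\Sigma)^{1/2}$, we have
\begin{equation}\label{eq:psi}
\hat\psi(\xi)=c\,e^{-2\pi i\mu\cdot\xi-Q(\xi)/2},\qquad|\hat\psi|^2=c^2e^{-Q}.
\end{equation}

\section{Proof of the Stein-log-Sobolev Inequality}\label{sec:proof}

All three assertions of Theorem \ref{thm:main} rest on the fact that $g$ is nearly proportional to $\psi$ when $F$ is small in $H^{-1}$. We measure the lack of proportionality by $g(x)\psi(y)-g(y)\psi(x)$. In Fourier variables this expression is a Gaussian times an increment of $h:=\hat g/\hat\psi$. We compute $\nabla h$ in Section \ref{sec:fourier} and estimate the increment in Section \ref{sec:segment}. In Section \ref{sec:conclusion} we obtain the three assertions by integrating in $y$ against three different functions. Throughout, $\rho$ satisfies \eqref{eq:H}.

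\subsection{The dissipation as a gradient in Fourier variables}\label{sec:fourier}

\begin{lem}\label{lem:gradient}
The function $h=\hat g/\hat\psi$ belongs to $H^1_{\loc}(\Rd)$, and $\hat\psi\,\nabla h=-4\pi i\,\Sigma\hat F$. In particular,
\begin{equation}\label{eq:grad}
c^2\,|v\cdot\nabla h(z)|^2\le2\sigma_d\,Q(v)\,e^{Q(z)}\,|\hat F(z)|^2\qquad\text{for all $v\in\Rd$ and a.e.\ $z\in\Rd$.}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:gF}, $\hat F=2\pi i\xi\,\hat g+\frac12\Sigma^{-1}\big(\frac i{2\pi}\nabla\hat g-\mu\,\hat g\big)$. The function $\hat\psi$ is smooth and has no zeros, so the product rule for distributions and \eqref{eq:psi} give
\[
\hat\psi\,\nabla h=\nabla\hat g+(8\pi^2\Sigma\xi+2\pi i\mu)\,\hat g=-4\pi i\,\Sigma\hat F.
\]
Since $\hat g$ and $\hat F$ are locally square integrable, so are $h$ and $\nabla h$. The bound \eqref{eq:grad} follows from $|v\cdot\Sigma\hat F|^2\le(v\cdot\Sigma v)\,\sigma_d\,|\hat F|^2$.
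\end{proof}

\subsection{Integration along segments}\label{sec:segment}

We will use the following bound twice. For $r>0$,
\begin{equation}\label{eq:time}
\int_0^1e^{-t(1-t)r}\diff t\le2\int_0^{1/2}e^{-tr/2}\diff t\le\min\Big\{1,\frac4r\Big\}.
\end{equation}
The first use cancels the length of the segment. The second produces the $H^{-1}$ norm.

\begin{lem}[two-point estimate]\label{lem:twopoint}
With $M$ as in \eqref{eq:constants},
\begin{equation}\label{eq:twopoint}
\int_{\Rd}\int_{\Rd}|g(x)\psi(y)-g(y)\psi(x)|^2\diff x\diff y\le M\,\norm{\psi}_{L^2}^2\,\norm{F}_{H^{-1}}^2.
\end{equation}
\end{lem}

\begin{proof}
By the Plancherel theorem on $\R^{2d}$, the left-hand side equals
\[
I:=c^4\int_{\Rd}\int_{\Rd}|h(\eta)-h(\xi)|^2\,e^{-Q(\xi)-Q(\eta)}\diff\xi\diff\eta.
\]
For $t\in[0,1]$ we abbreviate
\[
v:=\eta-\xi,\qquad z:=\xi+tv,\qquad s:=t(1-t),\qquad\theta:=1-2t.
\]

\underline{\it The increment of $h$.} For a.e.\ $(\xi,\eta)$ we have $h(\eta)-h(\xi)=\int_0^1v\cdot\nabla h(z)\diff t$, see Lemma \ref{lem:ftc}. The Cauchy--Schwarz inequality, followed by \eqref{eq:time} and \eqref{eq:grad}, yields
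\begin{equation}\label{eq:increment}
\begin{split}
c^2|h(\eta)-h(\xi)|^2&\le\int_0^1e^{-sQ(v)}\diff t\ \int_0^1c^2\,|v\cdot\nabla h(z)|^2\,e^{sQ(v)}\diff t\\
&\le8\sigma_d\int_0^1|\hat F(z)|^2\,e^{Q(z)+sQ(v)}\diff t.
\end{split}
\end{equation}

\underline{\it The Gaussian weights.} We have the identity
\begin{equation}\label{eq:squares}
Q(\xi)+Q(\eta)=(1+s)\,Q(z)+s\,Q(v)+\tfrac14Q(v+\theta z)+\tfrac34Q(z+\theta v).
\end{equation}
Indeed, since $\xi=z-tv$, $\eta=z+(1-t)v$ and $\theta^2=1-4s$, both sides expand to
\[
2\,Q(z)+(1-2s)\,Q(v)+16\pi^2\theta\,z\cdot\Sigma v.
\]
We insert \eqref{eq:increment} and \eqref{eq:squares} in $I$ and discard the last term of \eqref{eq:squares}, which is nonnegative. For each $t$, the map $(\xi,\eta)\mapsto(z,v)$ has Jacobian $1$. By Tonelli's theorem,
\[
I\le8\sigma_d\int_{\Rd}|\hat F(z)|^2\int_0^1e^{-sQ(z)}\Big(c^2\int_{\Rd}e^{-\frac14Q(v+\theta z)}\diff v\Big)\diff t\diff z.
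\]

\underline{\it The remaining integrals.} The expression in parentheses equals $2^dc^2\int e^{-Q}=2^d\norm{\psi}_{L^2}^2$. Using \eqref{eq:time} for the integral in $t$, we arrive at
\[
I\le2^{d+3}\sigma_d\,\norm{\psi}_{L^2}^2\int_{\Rd}|\hat F(z)|^2\min\Big\{1,\frac4{Q(z)}\Big\}\diff z.
\]
This proves \eqref{eq:twopoint}, because $Q(z)\ge8\pi^2\sigma_1|z|^2$ implies
\[
(1+|z|^2)\min\Big\{1,\frac4{Q(z)}\Big\}\le1+\frac1{2\pi^2\sigma_1}\le\frac2{\min\{\sigma_1,1\}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

\begin{proof}
For a real-valued $\varphi\in L^2(\Rd)$ with $\int\psi\varphi\ne0$, let
\[
\tau_\varphi:=\frac{\int g\varphi}{\int\psi\varphi},\qquad\kappa_\varphi:=\frac{\norm{\varphi}_{L^2}^2\norm{\psi}_{L^2}^2}{(\int\psi\varphi)^2}.
\]
Then
\[
g(x)-\tau_\varphi\psi(x)=\frac1{\int\psi\varphi}\int_{\Rd}\big(g(x)\psi(y)-g(y)\psi(x)\big)\,\varphi(y)\diff y.
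\]
The Cauchy--Schwarz inequality in $y$, Lemma \ref{lem:twopoint} and \eqref{eq:DH} give
\begin{equation}\label{eq:master}
\norm{g-\tau_\varphi\psi}_{L^2}^2\le\kappa_\varphi\,M\,\Dk\,\DD_k^2(\rho||\rho_\infty).
\end{equation}

\underline{\it Inequality \eqref{eq:B}.} Take $\varphi=\widehat{\mathbf 1_{B_\varepsilon}}$, which is real because the ball is symmetric. Then $\tau_\varphi=\tau$ and $\kappa_\varphi=\kappa$, so \eqref{eq:master} implies \eqref{eq:B}.

\smallskip

\underline{\it Inequality \eqref{eq:SLSI}.} Take $\varphi=\psi$, so that $\kappa_\varphi=1$. The function $f:=\rho/\rho_\infty=Zg/\psi$ has mean $1$ with respect to $\rho_\infty$, and $-1/e\le f\ln f\le f(f-1)$. The mean is the constant closest to $f$ in $L^2(\rho_\infty)$, so by \eqref{eq:V},
\begin{equation}\label{eq:KL}
\begin{split}
\KL(\rho||\rho_\infty)&\le\int_{\Rd}(f-1)^2\diff\rho_\infty\le\int_{\Rd}(f-Z\tau_\psi)^2\diff\rho_\infty\\
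&=Z\int_{\Rd}(g-\tau_\psi\psi)^2\,e^{V_0-V}\diff x\le Ze^{-\cC}\,\norm{g-\tau_\psi\psi}_{L^2}^2.
\end{split}
\end{equation}
Now \eqref{eq:master} implies \eqref{eq:SLSI}.

\smallskip

\underline{\it Inequality \eqref{eq:apriori}.} Take $\varphi=e^{V_0/2-V}$, which satisfies $0<\varphi\le e^{-\cC}\psi$. Then $\int g\varphi=\int\rho$ and $\int\psi\varphi=Z$. From \eqref{eq:master} and the triangle inequality,
\[
\norm{g}_{L^2}^2\le\frac{2\norm{\psi}_{L^2}^2}{Z^2}\Big(\norm{\rho}_{L^1}^2+e^{-2\cC}\norm{\psi}_{L^2}^2\,M\,\Dk\,\DD_k^2(\rho||\rho_\infty)\Big),
\]
where $\norm{\psi}_{L^2}^2=\det(2\pi\Sigma)^{1/2}$. Moreover, $g\nabla V_0=2(F-\nabla g)$ and $\norm{\nabla g}_{H^{-1}}\le2\pi\norm{g}_{L^2}$, so \eqref{eq:DH} yields
\[
\norm{g\nabla V_0}_{H^{-1}}^2\le8\,\Dk\,\DD_k^2(\rho||\rho_\infty)+32\pi^2\norm{g}_{L^2}^2.
\]
Together these two bounds prove \eqref{eq:apriori}.
\end{proof}

\begin{rem}
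The number $\tau$ in \eqref{eq:constants} is the one in the statement of \cite[Theorem 1.1]{CSW}. In the proof given there, the averages over $B_\varepsilon$ are taken after the substitution $x\mapsto\Sigma^{1/2}x+\mu$. That variant is also covered by \eqref{eq:master}, with $\varphi(x)=\widehat{\mathbf 1_{B_\varepsilon}}(\Sigma^{-1/2}(x-\mu))$. Every $\varepsilon>0$ is then admissible, and $\kappa_\varphi$ depends only on $d$ and $\varepsilon$.
\end{rem}

\section{Dependence on the Dimension}\label{sec:dim}

Here we integrate along a short radial segment only, and let the classical Gaussian Poincar\'e inequality \cite[Proposition 4.1.1]{BGL} do the rest. That inequality states that if $\gamma$ is a Gaussian measure with invertible covariance $\Gamma$ and $u\in H^1_{\loc}(\Rd)\cap L^2(\gamma)$, then
\begin{equation}\label{eq:poincare}
\min_{b\in\mathbb C}\int_{\Rd}|u-b|^2\diff\gamma\le\int_{\Rd}|\Gamma^{1/2}\nabla u|^2\diff\gamma.
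\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Write $\norm{u}_*^2:=c^2\int|u|^2e^{-Q}\diff\xi$, so that $\norm{h-b}_*=\norm{g-b\psi}_{L^2}$ for $b\in\mathbb C$. This quantity is smallest at the real number $b=\tau_\psi$. Let $a:=d/(d+1)$ and $h_a(\xi):=h(a\xi)$. Note that $t^{-d}\le e$ for $t\in[a,1]$.

\smallskip

\underline{\it From $h$ to $h_a$.} By Lemma \ref{lem:ftc}, $h(\xi)-h_a(\xi)=\int_a^1\xi\cdot\nabla h(t\xi)\diff t$ for a.e.\ $\xi$. We apply the Cauchy--Schwarz inequality with the weight $e^{-(1-t)Q(\xi)}$, whose integral over $[a,1]$ is at most $1/Q(\xi)$. With \eqref{eq:grad}, this gives
\[
c^2e^{-Q(\xi)}|h(\xi)-h_a(\xi)|^2\le2\sigma_d\int_a^1|\hat F(t\xi)|^2\,e^{-t(1-t)Q(\xi)}\diff t.
\]
We integrate in $\xi$ and substitute $z=t\xi$. Since $tQ(\xi)\ge Q(z)$ and $1-a\le\frac12$,
\[
\norm{h-h_a}_*^2\le2e\,\sigma_d\int_{\Rd}|\hat F|^2\int_a^1e^{-(1-t)Q}\diff t\diff z\le e\,\sigma_d\int_{\Rd}|\hat F|^2\min\Big\{1,\frac2Q\Big\}\diff z.
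\]
In particular, $\norm{h_a}_*$ is finite.

\smallskip

\underline{\it From $h_a$ to a constant.} The Gaussian measure proportional to $e^{-Q}$ has covariance $\Gamma=(16\pi^2\Sigma)^{-1}$, and Lemma \ref{lem:gradient} gives $c^2|\Gamma^{1/2}\nabla h|^2\le\sigma_d\,e^Q|\hat F|^2$. By \eqref{eq:poincare}, the substitution $z=a\xi$ and the bound $a^{-2}-1\ge2/d$,
\[
\min_{b\in\mathbb C}\norm{h_a-b}_*^2\le\sigma_d\int_{\Rd}|\hat F(a\xi)|^2e^{-(1-a^2)Q(\xi)}\diff\xi\le e\,\sigma_d\int_{\Rd}|\hat F|^2e^{-2Q/d}\diff z.
\]

\underline{\it Conclusion.} Both $\min\{1,2/Q(z)\}$ and $e^{-2Q(z)/d}$ are at most
\[
\min\Big\{1,\frac{2d}{Q(z)}\Big\}\le\Big(1+\frac d{4\pi^2\sigma_1}\Big)\frac1{1+|z|^2}.
\]
The triangle inequality now gives \eqref{eq:dim}. The statement about \eqref{eq:SLSI} follows from \eqref{eq:KL} and \eqref{eq:DH}.
\end{proof}

\begin{rem}
For $\Sigma=\sigma\,\mathrm{Id}$, the constant $M'=4e(\sigma+d/(4\pi^2))$ in \eqref{eq:dim} is optimal up to an absolute factor. To see this, take $g=(x_1-\mu_1)\psi$. Then $\tau_\psi=0$, $\norm{g}_{L^2}^2=\sigma\norm{\psi}_{L^2}^2$ and $F=(\psi,0,\dots,0)$. We have $\norm{F}_{H^{-1}}^2\le\norm{\psi}_{L^2}^2$, and for $d\ge3$ also
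\[
\norm{F}_{H^{-1}}^2\le\int_{\Rd}\frac{|\hat\psi|^2}{|\xi|^2}\diff\xi=\frac{16\pi^2\sigma}{d-2}\,\norm{\psi}_{L^2}^2.
\]
Hence no constant below $\max\{\sigma,(d-2)/(16\pi^2)\}$ works in \eqref{eq:dim}. For dimensional bounds on the corresponding weighted spectral gap, see \cite[Section 5]{BJM2}.
\end{rem}

\appendix

\section{An auxiliary result}\label{app}

\begin{lem}\label{lem:ftc}
Let $h\in H^1_{\loc}(\Rd)$ and $a\in(0,1)$. Then
\begin{align*}
h(\xi+v)-h(\xi)&=\int_0^1v\cdot\nabla h(\xi+tv)\diff t&&\text{for a.e.\ }(\xi,v)\in\R^{2d},\\
h(\xi)-h(a\xi)&=\int_a^1\xi\cdot\nabla h(t\xi)\diff t&&\text{for a.e.\ }\xi\in\Rd.
\end{align*}
\end{lem}

\begin{proof}
Both identities hold for smooth $h$. Fix $R>0$. By Tonelli's theorem and a translation in $\xi$, each side of the first identity is a bounded linear map of $h\in W^{1,1}(B_{2R})$ into $L^1(B_R\times B_R)$. By a dilation in $\xi$, each side of the second is a bounded linear map into $L^1(B_R)$. The mollifications of $h$ converge to $h$ in $W^{1,1}(B_{2R})$, so the identities pass to the limit.
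\end{proof}

\end{document}
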